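\documentclass[10pt]{article}
\usepackage[authoryear,round]{natbib}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand\R{\mathbb{R}}
\newcommand\Eb{\mathbb{E}}
\newcommand\Ac{\mathscr{A}}
\newcommand\Cc{\mathscr{C}}
\newcommand\Lc{\mathscr{L}}
\newcommand\Nc{\mathscr{N}}
\newcommand\Oc{\mathscr{O}}
\newcommand\eps{\varepsilon}
\newcommand\p{\partial}
\newcommand\Mb{\bar{M}}
\newcommand\Gb{\bar{\Gamma}}
\newcommand\Gt{\widetilde{\Gamma}}

\begin{document}

\title{Error bounds for L\'evy-type density expansions: a proof by comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a killed diffusion with Gaussian jumps, all of whose parameters may depend on time and state. \citet*{LPP} expand its transition density and bound the truncation error pointwise by the parametrix method. We give a short, self-contained proof of their bound for every order $N\ge1$. The parametrix series is replaced by one explicit supersolution and Dynkin's formula. No prior estimate of the true density is needed, and its existence follows from the argument. The proof also gives a bound which, near the diagonal, improves with $N$.
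\end{abstract}

\section{Introduction and literature review}
\label{sec:intro}

A \emph{local L\'evy model with Gaussian jumps} is a version of the jump-diffusion of \citet{Merton} in which the volatility, the default rate, and the intensity, mean and variance of the jumps are functions of time and of the log-price. The transition density $p$ of such a model is seldom explicit. It can, however, be approximated by expanding the coefficients of the generator in Taylor series. This was done by \citet*{PPR} for state-independent jumps, and by \citet*{LPP} for state-dependent jumps and default. Earlier, \citet*{BGM} had obtained price expansions for state-independent Gaussian jumps by Malliavin calculus.

The expansion in \citet{LPP} is derived formally. It is justified by the main theorem of that paper (Theorem 2 in the arXiv version of December 2013), a global pointwise bound on $p-p^{(N)}$, where $p^{(N)}$ is the $N$th order approximation. The proof is outlined there and carried out in \citet*[Theorem 4.4]{LPPerr}, where the jump mean and variance do not depend on time. To our knowledge, no other proof has appeared. It follows the method of \citet{Levi}: the error is written as an infinite series of iterated space-time convolutions, each iterate is estimated pointwise, and the estimates are summed.

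For diffusions one can avoid the series by using Duhamel's or Dynkin's formula together with known Gaussian bounds on the true density; see \citet*{LPPpar} and, recently, \citet{Nguyen}. Those bounds are themselves obtained by the parametrix method.

In this paper we use neither the series nor a bound on $p$. Let $s$ be the time to maturity. A Gaussian kernel with a large enough diffusion coefficient fails to be a supersolution of the local part of the pricing equation by at most $1+\frac1{2s}$ times itself. Multiplying it by $se^s$ gains $1+\frac1s$ times itself, which more than repairs the defect, and the bound to be proved already contains the factor $s$. Jumps are absorbed by mixing Gaussians with Poisson weights. The resulting proof has the following features:
\begin{itemize}
\item Only explicit functions are estimated. We bound the residual of $p^{(N)}$ in the pricing equation, check one differential inequality, and apply Dynkin's formula.
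\item All orders $N\ge1$ are treated together, and all coefficients, including the jump mean and variance, may depend measurably on time.
\item The bound we reach first is sharper than that of \citet{LPP}. Its diffusive part carries the factor $s^{(N+1)/2}$ in place of $s$.
\end{itemize}

Several ingredients are borrowed. Gaussians multiplied by powers of time are classical barriers for parabolic equations in non-divergence form; see \citet{Landis}. Testing a martingale problem against a kernel frozen at the terminal point is the technique of \citet{BassPerkins}. Writing each term of the expansion as an operator applied to the leading term is due to \citet{PPR} and \citet[Theorem 3.7]{LPPerr}, and our count of powers of $s$ is the parabolic scaling used for diffusions in \citet{LPPpar}. What we add is the supersolution of Proposition \ref{prop:super} and its use in place of the parametrix series.

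Section \ref{sec:model} fixes the model and Section \ref{sec:expansion} recalls the expansion. The error bounds are stated in Section \ref{sec:errors} and illustrated in Section \ref{sec:examples}. Section \ref{sec:conclusion} concludes. The complete proof is in Appendix \ref{sec:proof}.

\section{L\'evy-type models with Gaussian jumps}
\label{sec:model}

Fix a maturity $T>0$ and an integer $N\ge1$. Let $\Nc_v(z)=(2\pi v)^{-1/2}e^{-z^2/(2v)}$. We are given measurable functions $a,\gamma,\lambda,\mu$ and $\delta>0$ on $[0,T]\times\R$ such that, for some positive constants $m$ and $M$,
\begin{equation}\label{eq:hyp}
m\le a,\ \delta^2\le M,\qquad 0\le\gamma,\ \lambda,\ |\mu|\le M .
\end{equation}
We assume that these five functions and their $x$-derivatives up to order $N$ are bounded and Lipschitz in $x$, with a constant $\Lambda$ independent of $t$.\footnote{These are the hypotheses of \citet{LPP}. The number of derivatives is left implicit there; $N$ of them are needed to define $p^{(N)}$.} The L\'evy measure has the density
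\[
\nu(t,x,w)=\lambda(t,x)\,\Nc_{\delta^2(t,x)}\big(w-\mu(t,x)\big).
\]
Since this measure is finite, the pricing operator of \citet{LPP} can be written without compensation:
\begin{equation}\label{eq:A}
\begin{gathered}
\Ac f(x)=a\,f''(x)+b\,f'(x)-c\,f(x)+\int_\R f(x+w)\,\nu(t,x,w)\,dw,\\
b=\gamma-a-\lambda\big(e^{\mu+\delta^2/2}-1\big),\qquad c=\gamma+\lambda .
\end{gathered}
\end{equation}
The functions $b$ and $c$ have the same regularity as the other coefficients.

The log-price $X$, started from $x$ at time $t$, has generator $\Ac+\gamma$. It can be built as follows. Between the rings of a Poisson clock of rate $M$, it solves the Lipschitz equation $dX=b\,dt+\sqrt{2a}\,dW$. At each ring it makes, with probability $\lambda/M$, a Gaussian jump of mean $\mu$ and variance $\delta^2$. Default occurs at rate $\gamma$. With $D_r=\exp(-\int_t^r\gamma(u,X_u)\,du)$, the transition density $p$ is characterized by
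\begin{equation}\label{eq:p}
\Eb\big[D_T\,h(X_T)\big]=\int_\R h(y)\,p(t,x;T,y)\,dy,\qquad h\in C_c(\R).
\end{equation}
We shall prove that there is such a $p$, continuous in $y$. By the Feynman--Kac formula, it is the kernel that \citet{LPP} also call the fundamental solution of $\p_t+\Ac$.

Set $\Lc=-(\p_t+\Ac)$. Our one probabilistic tool is Dynkin's formula
\begin{equation}\label{eq:dynkin}
f(t,x)=\Eb\big[D_rf(r,X_r)\big]+\Eb\int_t^rD_u\,\Lc f(u,X_u)\,du .
\end{equation}
It holds if $f,\p_xf,\p_x^2f$ are bounded and continuous on $[t,r]\times\R$, and $f$ is an indefinite time integral of a bounded function $\p_tf$ that is uniformly Lipschitz in $x$. (Apply It\^o's formula after mollifying $f$ in time.) Time derivatives are understood in this sense throughout.

\section{The density expansion}
\label{sec:expansion}

The expansion point is the terminal point $y$. From now on
\[
s=T-t,\qquad z=x-y .
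\]
For $0\le k\le N$, let $a_k(t),b_k(t),c_k(t),\nu_k(t,w)$ be the $k$th Taylor coefficients of $a,b,c,\nu$ at $x=y$. Let $\Ac_k$ be the operator \eqref{eq:A} with these coefficients. Its symbol is
\[
\phi_k(t,\xi)=-a_k\xi^2+ib_k\xi-c_k+\int_\R e^{i\xi w}\nu_k(t,w)\,dw .
\]
The approximation of \citet{LPP} is $p^{(N)}=p_0+\dots+p_N$, where
\begin{equation}\label{eq:nested}
(\p_t+\Ac_0)p_n=-\sum_{k=1}^nz^k\Ac_kp_{n-k},\qquad p_0|_{t=T}=\delta_y,\qquad p_n|_{t=T}=0\quad(n\ge1).
\end{equation}
As in that paper, these problems are solved by Fourier transform, which we take in $z$: $\hat f(\xi)=\int e^{-i\xi z}f(z)\,dz$. Multiplication by $z$ becomes $i\p_\xi$. Put
\[
\hat p_n=e^{\Phi}q_n,\qquad \Phi(t,\xi)=\int_t^T\phi_0(r,\xi)\,dr .
\]
The left side of \eqref{eq:nested} becomes $e^\Phi\p_tq_n$. Therefore
\begin{equation}\label{eq:q}
q_0=1,\qquad q_n(t)=\sum_{k=1}^n\int_t^T\big(i\p_\xi+i\Phi'(r)\big)^k\big(\phi_k(r)\,q_{n-k}(r)\big)\,dr,
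\end{equation}
where $\Phi'=\p_\xi\Phi$. By induction, $q_n$ and its $\xi$-derivatives are continuous in $y$ and grow at most polynomially in $\xi$, uniformly in $(t,y)$. Also $|e^\Phi|\le e^{-ms\xi^2}$. Hence $p_n$ is continuous in $(x,y)$, and it is a Schwartz function of $z$, uniformly in $y$ and in $t\le r<T$. In particular, \eqref{eq:dynkin} applies to $p_n$ for $r<T$.

\section{Pointwise error bounds}
\label{sec:errors}

The bound of \citet{LPP} involves the fundamental solution $\Gb$ of $\p_t+\frac{\Mb}2\p_x^2+\Mb(\Cc-1)$, where $\Mb$ is a large constant and $\Cc f(x)=\int f(x+w)\Nc_{\Mb}(w-\Mb)\,dw$, and a second kernel $\Gt$. Explicitly,
\begin{equation}\label{eq:Gamma}
\Cc^j\Gb=e^{-\Mb s}\sum_{k=0}^\infty\frac{(\Mb s)^k}{k!}\,\Nc_{\Mb(s+k+j)}\big(z+\Mb(k+j)\big),\qquad
\Gt=\sum_{j=0}^\infty\frac{(\Mb s)^{j/2}}{\sqrt{j!}}\,\Cc^{j+1}\Gb .
\end{equation}
It is easier to work with two centered kernels, one for paths without jumps and one for paths with jumps. For $K\ge1$, let
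\begin{equation}\label{eq:GH}
G=\Nc_{Ks}(z),\qquad H=\sum_{n=0}^\infty\frac{(Ks)^n}{n!}\,\Nc_{K(s+n+1)}(z).
\end{equation}
The state dependence of the jumps is measured by
\[
\|\p_x^k\nu\|_\infty:=\max\big\{\|\p_x^k\lambda\|_\infty,\|\p_x^k\mu\|_\infty,\|\p_x^k\delta\|_\infty\big\},\qquad
\eps:=\max_{1\le k\le N}\|\p_x^k\nu\|_\infty .
\]
Note that $\eps=0$ if and only if $\|\p_x\nu\|_\infty=0$.

\begin{theorem}\label{thm:main}
Under the assumptions of Section \ref{sec:model}, the density $p$ exists and is continuous in $y$. There are constants $C,C',K,\Mb$, depending only on $m,M,\Lambda,N,T$, such that for all $x,y\in\R$ and $0\le t<T$,
\begin{align}
\big|p(t,x;T,y)-p^{(N)}(t,x;T,y)\big|&\le C\Big(s^{\frac{N+1}2}\,G+s(s+\eps)\,H\Big)\label{eq:sharp}\\
&\le C's\,\big(\Gb+\eps\,\Cc\Gb\big).\label{eq:middle}
\end{align}
In particular, the estimate of \citet{LPP} holds:
\begin{equation}\label{eq:LPP}
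\big|p-p^{(N)}\big|\le g_N(s)\big(\Gb+\|\p_x\nu\|_\infty\Gt\big),\qquad g_N(s)=\Oc(s)\ \text{ as }s\to0^+ .
\end{equation}
\end{theorem}

\begin{proof}
The existence of $p$ and the bounds \eqref{eq:sharp} and \eqref{eq:middle} are proved in Appendix \ref{sec:proof}. Since $\Cc\Gb\le\Gt$, they give \eqref{eq:LPP} with $g_N(s)=C's$ if $\eps=0$, and with $g_N(s)=C's\,\eps/\|\p_x\nu\|_\infty$ otherwise.
\end{proof}

Integrating in $y$, and using $\int G\,dy=1$ and $\int H\,dy=e^{Ks}$, we obtain bounds for prices.

\begin{corollary}
Let $V=\int h\,p\,dy$ and $V^{(N)}=\int h\,p^{(N)}dy$, where $h$ is any payoff for which both integrals exist. Then
\[
|V-V^{(N)}|\le g_N(s)\int_\R|h(y)|\big(\Gb+\|\p_x\nu\|_\infty\Gt\big)\,dy .
\]
If $h$ is bounded, then also $|V-V^{(N)}|\le Ce^{KT}\|h\|_\infty\big(s^{(N+1)/2}+s(s+\eps)\big)$.
\end{corollary}

\section{Examples}
\label{sec:examples}

\begin{example}[State-independent jumps]
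Let $\eps=0$ and $s\to0$. For fixed $x\ne y$, both \eqref{eq:sharp} and \eqref{eq:LPP} give an error $\Oc(s^2)$. For $x=y$, \eqref{eq:LPP} gives $\Oc(s^{1/2})$ at every order, while \eqref{eq:sharp} gives $\Oc(s^{N/2}+s^2)$. So the guaranteed rate on the diagonal improves up to $N=4$.
\end{example}

\begin{example}[An oscillating intensity]
The ratio $\eps/\|\p_x\nu\|_\infty$ in $g_N$ equals one for $N=1$. Already for $N=2$, the constants in \eqref{eq:LPP} cannot be chosen in terms of $m,M,\Lambda,T$ alone. Take $a=\delta=1$, $\gamma=\mu=0$ and $\lambda(x)=1+\eta^3\cos(x/\eta)$, with $0<\eta\le1$. The assumptions hold for $N=2$ uniformly in $\eta$, and $\|\p_x\nu\|_\infty=\eta^2$.

At $y=0$ we have $\Ac_1=0$ and $\nu_2=-\frac\eta2\Nc_1$. By \eqref{eq:q}, $q_2$ is a polynomial in $s$ with lowest term $s(i\p_\xi)^2\phi_2$. As $s\to0$, the kernel $p_0$ tends to a Dirac mass, and all its derivatives at $z=1$ tend to zero. Hence $p_2/s\to-\frac\eta2\Nc_1(1)$ at $z=1$. If \eqref{eq:LPP} held for $N=2$ with constants independent of $\eta$, as it does for $N=1$, this limit would be $\Oc(\eta^2)$, because $p_2=p^{(2)}-p^{(1)}$.
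\end{example}

\section{Conclusion}
\label{sec:conclusion}

The truncation error of the density expansion carries a full power of the time to maturity. That power turns a Poisson mixture of Gaussians into a supersolution of the variable-coefficient equation. The error bound of \citet{LPP} therefore follows by comparison from an estimate of the residual, and the same estimate gives a better rate near the diagonal.

\appendix

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

We exhibit a function $U\ge0$, of the size of the right side of \eqref{eq:sharp}, such that $|\Lc p^{(N)}|\le C\,\Lc U$. Dynkin's formula then gives $|p-p^{(N)}|\le CU$.

Constants depend only on $m,M,\Lambda,N,T$ and on the number of derivatives taken. We write $f\lesssim F$ if $|f|\le CF$ for some choice of the constant $C$ and of the parameter $K$ in $F$. Such a bound persists when $K$ is increased, since
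\begin{equation}\label{eq:mono}
\Nc_v\le\sqrt{v'/v}\;\Nc_{v'},\qquad v\le v' .
\end{equation}

We record three elementary facts. First, \eqref{eq:mono} and the inequalities $|z|\Nc_v\le2\sqrt v\,\Nc_{2v}$ and $\sqrt{n+1}\le2^n$ give, term by term and with $K$ doubled on the right,
\begin{equation}\label{eq:rules}
zG\lesssim\sqrt s\,G,\qquad zH\lesssim H,\qquad \Nc_K*(G+H)\lesssim H .
\end{equation}
Second, $|\p^j\Nc_v|\le Cv^{-j/2}\Nc_{2v}$ and $(z+\beta)^2\ge z^2/2-\beta^2$ give
\begin{equation}\label{eq:gauss}
\p_z^j\Nc_v(z+\beta)\lesssim s^{-j/2}G\qquad\text{if }\ 2ms\le v\le2Ms,\quad|\beta|\le\|b\|_\infty s .
\end{equation}
Third, each derivative of $\nu$ is a polynomial in $w$ times a Gaussian. After differentiation in $x$, every term contains a derivative of $\lambda$, $\mu$ or $\delta$. By \eqref{eq:hyp}, therefore, as functions of $w$,
\begin{equation}\label{eq:nu}
\nu\le K\Nc_K\ \text{ for all large }K,\qquad \p_w^j\nu\lesssim\Nc_K,\qquad \p_x^k\p_w^j\nu\lesssim\eps\,\Nc_K\quad(1\le k\le N).
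\end{equation}

\subsection{The supersolution}

\begin{proposition}\label{prop:super}
Let $K$ be so large that $\nu\le K\Nc_K$ and $2K\ge4M+\|b\|_\infty^2$. Set $B=1+2KT^{(N-1)/2}$ and
\[
U=e^s\Big(s^{\frac{N+1}2}G+B\,s(s+\eps)H\Big).
\]
Then $\Lc U\ge\frac12\big(s^{\frac{N-1}2}G+(s+\eps)H\big)$.
\end{proposition}

\begin{proof}
Let $v=K(s+n)$ with $n\ge0$, and $\zeta=z/v$. We have $\p_z\Nc_v=-\zeta\Nc_v$, $\p_z^2\Nc_v=(\zeta^2-1/v)\Nc_v$ and $\p_s\Nc_v=\frac K2\p_z^2\Nc_v$. Since $c\ge0$ and $\nu\le K\Nc_K$,
\[
\Lc\Nc_v\ge\Big[\Big(\frac K2-a\Big)\Big(\zeta^2-\frac1v\Big)+b\zeta\Big]\Nc_v-K\Nc_{v+K}
\ge-\Big(1+\frac1{2s}\Big)\Nc_v-K\Nc_{v+K}.
\]
The second step uses $(\frac K2-a)\zeta^2+b\zeta\ge-1$ and $v\ge Ks$. Now sum with the weights in \eqref{eq:GH}. The $s$-derivative of the $(n+1)$th weight is $K$ times the $n$th weight, so it cancels the term $-K\Nc_{v+K}$ coming from the $n$th Gaussian. Using also $\Nc_{K(s+1)}\le H$, we get
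\[
\Lc H\ge-\Big(1+\frac1{2s}\Big)H,\qquad \Lc G\ge-\Big(1+\frac1{2s}\Big)G-KH .
\]
For $\alpha\ge1$, the logarithmic derivative of $e^ss^\alpha$ is at least $1+\frac1s$. Hence
\[
\Lc(e^ss^\alpha H)\ge\tfrac12e^ss^{\alpha-1}H,\qquad
\Lc(e^ss^\alpha G)\ge\tfrac12e^ss^{\alpha-1}G-KT^{\alpha-1}e^ssH .
\]
Apply the first inequality with $\alpha=1,2$ and the second with $\alpha=\frac{N+1}2$. The choice of $B$ absorbs the negative term.
\end{proof}

\subsection{The residual}

The contribution to $p_0$ of the paths without jumps is
\[
p_*=e^{-\int_t^Tc_0\,dr}\,\Nc_{v(y)}\Big(z+\int_t^Tb_0\,dr\Big),\qquad v(y)=2\int_t^Ta(r,y)\,dr .
\]

\begin{proposition}\label{prop:terms}
For $j\ge0$ and $0\le n\le N$,
\[
\p_z^j(p_0-p_*)\lesssim sH,\qquad \p_z^jp_n\lesssim s^{\frac{n-j}2}G+sH .
\]
\end{proposition}

\begin{proof}
Let $\kappa(z)=\int_t^T\nu_0(r,-z)\,dr$. Then $e^\Phi=e^{\hat\kappa}\hat p_*$, and so
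\[
\p_z^j(p_0-p_*)=\sum_{l=0}^\infty\frac1{(l+1)!}\,(\p^j\kappa)*\kappa^{*l}*p_* .
\]
By \eqref{eq:nu} and \eqref{eq:gauss}, for large $K$ we have $|\p^j\kappa|\le Cs\Nc_K$, $0\le\kappa\le Ks\Nc_K$ and $p_*\le CG$. This proves the first bound.

For the second, we sort the terms of \eqref{eq:q} into two classes.
\begin{itemize}
\item A \emph{polynomial of order $n$} is a finite sum of terms $\theta(t,y)\,\xi^l$, each with $|\theta|\le Cs^d$ for some $d\ge0$ such that $2d-l\ge n$. Orders add under multiplication. The operator $\p_\xi$ raises the order by one, and $\int_t^Tdr$ raises it by two.
\item A \emph{smoothing symbol} is the Fourier transform of a kernel $\rho(t,y;z)$ such that $\p_z^j\rho\lesssim\Nc_K$ for every $j$. Such kernels are stable under convolution, differentiation and multiplication by $z$. So smoothing symbols are stable under products, multiplication by the polynomials above, and $\p_\xi$. They are also stable under sums and under averaging over $[t,T]$.
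\end{itemize}
By \eqref{eq:nu}, up to smoothing symbols, $\phi_k$ is a polynomial of order $-2$ and $\Phi'$ is a polynomial of order $1$. We claim that
\[
q_n=P_n+s\hat\rho_n,\qquad\text{with $P_n$ a polynomial of order $n$ and $\hat\rho_n$ smoothing.}
\]
This is clear for $n=0$. If it holds below $n$, then the $k$th integrand in \eqref{eq:q} is a smoothing symbol plus a polynomial of order $k-2+(n-k)=n-2$. Integration gives the claim.

Consequently
\[
p_n=P_n(-i\p_z)\,p_*+P_n(-i\p_z)(p_0-p_*)+s\,\rho_n*p_0 .
\]
Apply $\p_z^j$. By \eqref{eq:gauss}, each monomial of $P_n$ contributes to the first term at most $Cs^{d-(l+j)/2}G\lesssim s^{(n-j)/2}G$. The second term is $\lesssim sH$ by the first bound. The third is $\lesssim s\,\Nc_K*(G+H)\lesssim sH$ by \eqref{eq:rules}.
\end{proof}

\begin{proposition}\label{prop:residual}
We have $\Lc p^{(N)}\lesssim s^{\frac{N-1}2}G+(s+\eps)H$.
\end{proposition}

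\begin{proof}
Summing \eqref{eq:nested} over $n$ gives
\[
-\Lc p^{(N)}=\sum_{n=0}^N\Big(\Ac-\sum_{k=0}^{N-n}z^k\Ac_k\Big)p_n .
\]
In the $n$th term, the coefficients of $\p_z^2p_n$, $\p_zp_n$ and $p_n$ are Taylor remainders, bounded by $C|z|^{N-n+1}$. By Proposition \ref{prop:terms} and \eqref{eq:rules}, the local part is thus
\[
\lesssim|z|^{N-n+1}\big(s^{\frac{n-2}2}G+sH\big)\lesssim s^{\frac{N-1}2}G+sH .
\]
The integral part has the kernel
\[
\big(\nu(t,x,w)-\nu(t,y,w)\big)-\sum_{k=1}^{N-n}z^k\nu_k(t,w)\ \lesssim\ \eps\,(1+|z|)^N\Nc_K(w),
\]
by \eqref{eq:nu}. Since $p_n\lesssim G+H$, that part is $\lesssim\eps(1+|z|)^N\,\Nc_K*(G+H)\lesssim\eps H$.
\end{proof}

\subsection{Comparison: proof of \eqref{eq:sharp}}

Fix $K$ large enough for Propositions \ref{prop:super} and \ref{prop:residual}, so that $|\Lc p^{(N)}|\le C\,\Lc U$. Fix $(t,x)$, and for $t<r<T$ define
\[
F_r(y)=\Eb\big[D_r\,p^{(N)}(r,X_r;T,y)\big].
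\]
This function is continuous, by dominated convergence. By \eqref{eq:dynkin},
\begin{equation}\label{eq:F}
p^{(N)}(t,x;T,y)-F_r(y)=\Eb\int_t^rD_u\,\Lc p^{(N)}(u,X_u;T,y)\,du .
\end{equation}
Applying \eqref{eq:dynkin} also to $U\ge0$, we obtain, for every $y$,
\begin{equation}\label{eq:compare}
\big|p^{(N)}(t,x;T,y)-F_r(y)\big|\le C\,\Eb\int_t^rD_u\,\Lc U(u,X_u;T,y)\,du\le C\,U(t,x;T,y).
\end{equation}
Proposition \ref{prop:residual} bounds the integrand in \eqref{eq:F} by $C(T-u)^{-1/2}$. Hence, as $r\uparrow T$, $F_r$ converges uniformly to a continuous function $F$, which also satisfies \eqref{eq:compare}. It remains to check that $F$ is the density in \eqref{eq:p}.

The kernel $p_*$ differs from $\Nc_{v(x)}(z)$ by a factor $1+\Oc(s)$, a shift $\Oc(s)$, and a change of variance $\Oc(s|z|)$. By the mean value theorem, $\p_v\Nc_v=\frac12\p_z^2\Nc_v$ and \eqref{eq:gauss}, the difference is $\lesssim(s+\sqrt s+|z|)G\lesssim\sqrt s\,G$. With Proposition \ref{prop:terms}, this gives
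\[
p^{(N)}-\Nc_{v(x)}(z)\lesssim\sqrt s\,G+sH
\]
at every starting point. The right side has integral $\Oc(\sqrt s)$ in $y$, and $v(x)\le2Ms$. So, for $h\in C_c(\R)$, the function $\int h(y)\,p^{(N)}(r,\cdot\,;T,y)\,dy$ tends to $h$ uniformly as $r\uparrow T$. Almost surely, $X$ does not jump at $T$. Therefore
\[
\int_\R hF\,dy=\lim_{r\uparrow T}\Eb\Big[D_r\int_\R h(y)\,p^{(N)}(r,X_r;T,y)\,dy\Big]=\Eb\big[D_T\,h(X_T)\big].
\]
Thus $p(t,x;T,\cdot)=F$ exists and is continuous, and \eqref{eq:compare} yields \eqref{eq:sharp}.

\subsection{Change of kernels: proof of \eqref{eq:middle}}

Since $N\ge1$, it suffices to show that $G+sH\le C\Gb$ and $H\le C\,\Cc\Gb$. Take $\Mb=4K$ and $\vartheta=\Mb e^{-\Mb}$. From $(z+\Mb l)^2\le2z^2+2\Mb^2l^2$ we get
\[
\Nc_{\Mb(s+l)}(z+\Mb l)\ge2^{-1/2}e^{-\Mb l}\,\Nc_{2K(s+l)}(z),\qquad l\ge0 .
\]
Inserting this in \eqref{eq:Gamma}, and using \eqref{eq:mono} for the term $l=0$, we find
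\[
G+s\bar H\le C\Gb,\qquad \bar H\le C\,\Cc\Gb,\qquad\text{where}\quad
\bar H=\sum_{k=0}^\infty\frac{(\vartheta s)^k}{(k+1)!}\,\Nc_{2K(s+k+1)}(z).
\]
Finally, compare the $n$th term of $H$ with the $k$th term of $\bar H$, where $k=\lfloor n/2\rfloor$. By \eqref{eq:mono}, $\Nc_{K(s+n+1)}\le\sqrt2\,\Nc_{2K(s+k+1)}$. Since $n!\ge(k!)^2$, the ratio of the weights is at most $K^nT^{n-k}\vartheta^{-k}(k+1)/k!$, which is bounded in $n$. Each $k$ arises from two values of $n$. Hence $H\le C\bar H$, and the proof is complete. \qed

\end{document}
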